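\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}
\newtheorem*{ua}{Ultrapower Axiom (UA)}

\newcommand{\RF}{\leq_{\mathrm{RF}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Ult}{\operatorname{Ult}}
\newcommand{\Un}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\Pow}{\mathcal P}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}
\title{Intersections of ultrapowers and the Ultrapower Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when an intersection of wellfounded ultrapowers of the universe is a model of set theory, assuming the Ultrapower Axiom and a square principle. Both hypotheses hold in the known short extender models. Under the Ultrapower Axiom, the intersection of two ultrapowers contains a largest ultrapower, called their pushout. We show that the pushout equals the intersection only in the trivial case. In fact, the intersection of two ultrapowers fails to satisfy the Power Set Axiom unless one of them contains the other. We then characterize the sets of ultrapowers whose intersection satisfies ZF. In particular, the intersection of countably many ultrapowers satisfies ZFC if and only if they are directed under inclusion.
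\end{abstract}

\section{Introduction}
This paper concerns the classes obtained by intersecting wellfounded ultrapowers of the universe. Bukovsk\'y \cite{Bukovsky} and Dehornoy \cite{Dehornoy} showed that the intersection of the finite iterates of a normal ultrafilter is a Prikry extension of the \(\omega\)-th iterate. Their theorem has been extended to many other directed systems of ultrapowers; see \cite{FuchsHamkins} and \cite{Hayut}. Here we consider families that need not be directed, beginning with a family of two.

The Ultrapower Axiom provides a candidate for the answer. Assuming this axiom, Goldberg \cite{RF} proved that any two ultrapowers \(M_U\) and \(M_W\) have a pushout \(N\), which is the largest ultrapower contained in \(M_U\cap M_W\). He also proved that every countably complete \(N\)-ultrafilter in \(M_U\cap M_W\) belongs to \(N\) (see \cite{Compactness} and \cite[Section 5]{RF}). These results leave open whether \(N\) is equal to \(M_U\cap M_W\), and even whether \(M_U\cap M_W\) is an inner model. We know of no earlier answer to either question.

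We answer both negatively. Suppose that \(U\) and \(W\) are ultrafilters on \(\lambda\) and that \(\square(\theta)\) holds at a single regular cardinal \(\theta>\lambda\). Our main theorem (Theorem~\ref{Main}) implies that under the Ultrapower Axiom, \(M_U\cap M_W\) is a model of ZF only when one of the two ultrapowers contains the other. Under the same hypotheses, an ultrapower that contains the intersection of a family of ultrapowers must contain a member of the family (Theorem~\ref{Prime}), and there is an exact criterion for such an intersection to satisfy ZF (Theorem~\ref{Criterion}). This settles the problem for every set of ultrapowers of the known short extender models. Some hypothesis like square is needed: if a strongly compact cardinal lies between \(U\) and \(W\), then \(M_U\cap M_W\) is an ultrapower (Theorem~\ref{Compact}).

Squares were used to produce fresh sets over a single normal ultrapower by Shani \cite{Shani} and by L\"ucke and M\"uller \cite{LuckeMuller}, the latter by way of the indexed squares of Lambie-Hanson and L\"ucke \cite{LHL}. We need sets that appear in several prescribed ultrapowers at once and in no others. We obtain them from a family of nontrivial coherent sequences in which any two levels cohere exactly at all but \emph{finitely many} indices. Elementary embeddings act pointwise on finite sets, and as a result the sequences that become trivial in a model reveal the range of its comparison map.

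\section{Notation}
We work in ZFC, and classes are definable from parameters. Inner models satisfy ZFC unless we say otherwise. \emph{All ultrafilters in this paper are countably complete.} Principal ultrafilters are allowed.

\begin{defn}
If \(U\) is an ultrafilter, \(j_U:V\to M_U\) denotes its transitive ultrapower, and \(\id_U\) denotes the point represented by the identity function. If \(\lambda\) is an infinite cardinal, \(\Un_\lambda\) denotes the set of ultrafilters on \(\lambda\).
\end{defn}

Every element of \(M_U\) has the form \(j_U(f)(\id_U)\), and \(M_U\) is closed under \(\omega\)-sequences. An ultrafilter on a set of size at most \(\lambda\) has the same ultrapower embedding as some member of \(\Un_\lambda\).

\begin{defn}
Suppose \(i:M\to N\) is an elementary embedding of inner models. We call \(i\) an \emph{internal ultrapower embedding} if it is the ultrapower embedding \(j_Z^M:M\to\Ult(M,Z)\) that \(M\) computes from one of its ultrafilters \(Z\). We say \(i\) is \emph{continuous at \(\theta\)} if \(i(\theta)=\sup i[\theta]\).
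\end{defn}

If \(i:M\to N\) is definable over \(M\), then \(N\subseteq M\) and \(i\res x\in M\) for all \(x\in M\). If \(U\in\Un_\lambda\), then \(j_U\) is continuous at every regular \(\theta>\lambda\).

We write \(\Gamma(a,b)\) for the G\"odel pairing function on the ordinals. It is absolute, and infinite cardinals are closed under it. For any elementary embedding \(i\) of inner models,
\begin{equation}\label{Pairing}
\Gamma(a,b)\in\ran(i)\iff a\in\ran(i)\text{ and }b\in\ran(i).
\end{equation}

\section{Comparisons}
\begin{defn}
The \emph{Rudin-Frol\'ik order} is the preorder in which \(U\RF W\) holds when \(j_W=k\circ j_U\) for some internal ultrapower embedding \(k:M_U\to M_W\).
\end{defn}

\begin{ua}
Any two ultrafilters have an upper bound in the Rudin-Frol\'ik order.
\end{ua}

Clearly \(U\RF W\) implies \(M_W\subseteq M_U\). We will use the following results from \cite[Sections 4 and 5]{RF}.

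\begin{thm}[Goldberg]\label{Goldberg}
Suppose \(U\) and \(W\) are ultrafilters.
\begin{enumerate}[(1)]
\item If \(U\RF W\), the embedding witnessing this is unique. We denote it by \(k_{UW}\).
\item Under \textnormal{UA}, \(U\) and \(W\) have a least upper bound \(U\vee W\). The model \(M_{U\vee W}\) is called the \emph{pushout} of \(M_U\) and \(M_W\).
\item Under \textnormal{UA}, \(U\RF W\) if and only if \(M_W\subseteq M_U\).\qed
\end{enumerate}
\end{thm}

The next lemma and its corollary are forms of the hull argument of \cite[Section 5]{RF}.

\begin{lma}\label{Factor}
Suppose \(U,W\in\Un_\lambda\), and \(i:M_U\to N\) and \(e:M_W\to N\) are elementary embeddings with \(i\circ j_U=e\circ j_W\). If \(i\) is definable over \(M_U\) and \(i(\id_U)\in\ran(e)\), then \(U\RF W\).
\begin{proof}
Every element of \(\ran(i)\) has the form \(e(j_W(f))(i(\id_U))\), so \(\ran(i)\subseteq\ran(e)\). Hence \(k=e^{-1}\circ i\) is an elementary embedding from \(M_U\) to \(M_W\), and \(k\circ j_U=j_W\). Every element of \(M_W\) has the form \(k(j_U(f))(\id_W)\). It follows that \(k\) is the ultrapower embedding of \(M_U\) by
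\[Z=\{B\in\Pow(j_U(\lambda))\cap M_U:\id_W\in k(B)\}.\]
Since \(\id_W\in k(B)\) if and only if \(e(\id_W)\in i(B)\), we have \(Z\in M_U\).
\end{proof}
\end{lma}

\begin{cor}\label{SmallBound}
If \(U,W\in\Un_\lambda\) have a Rudin-Frol\'ik upper bound, they have one in \(\Un_\lambda\).
\begin{proof}
Let \(E\) be an upper bound, and let \(D\in\Un_\lambda\) be derived from \(j_E\) using the ordinal \(\Gamma(k_{UE}(\id_U),k_{WE}(\id_W))\). Let \(e:M_D\to M_E\) be the factor map. By \eqref{Pairing}, both \(k_{UE}(\id_U)\) and \(k_{WE}(\id_W)\) lie in \(\ran(e)\). Now apply Lemma~\ref{Factor}.
\end{proof}
\end{cor}

\subsection{The direct limit}
To handle infinite families, we compare all the ultrafilters on \(\lambda\) simultaneously. The construction is due to Goldberg (see \cite{UA}), and we prove the facts about it that we need.

Assume UA. By Corollary~\ref{SmallBound}, \(\Un_\lambda\) is directed by \(\RF\). By Theorem~\ref{Goldberg}(1), the maps \(k_{UW}\) commute. Thus they form a directed system \(\mathcal D_\lambda\) with models \(M_U\) for \(U\in\Un_\lambda\). Let \(N_\lambda\) be its direct limit, let \(i_U:M_U\to N_\lambda\) be the limit maps, and let \(\ell_\lambda:V\to N_\lambda\) be the common value of \(i_U\circ j_U\).

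\begin{lma}[UA]\label{Limit}
Suppose \(U\in\Un_\lambda\).
\begin{enumerate}[(1)]
\item The embeddings \(k_{UW}\), for \(W\in\Un_\lambda\) above \(U\), are exactly the embeddings \(j_Z^{M_U}\) for \(Z\in j_U(\Un_\lambda)\). Given \(Z\), one can choose \(W\) so that \(\id_W=\Gamma(k_{UW}(\id_U),\id_Z)\).
\item Up to indexing, the system \(\mathcal D_{j_U(\lambda)}\) of \(M_U\) is the part of \(\mathcal D_\lambda\) above \(U\).
\item \(N_\lambda\) is wellfounded. Identifying it with its transitive collapse, \(i_U\) is definable over \(M_U\).
\item \(\ell_\lambda\) is continuous at every regular \(\theta>\lambda\).
\end{enumerate}
\begin{proof}
(1) The map \(k_{UW}\) is the ultrapower embedding by the \(M_U\)-ultrafilter on \(j_U(\lambda)\) derived from it using \(\id_W\), and this ultrafilter belongs to \(M_U\). Conversely, let \(k=j_Z^{M_U}\) and \(b=\Gamma(k(\id_U),\id_Z)\). Then \(b<k(j_U(\lambda))\), and every element of \(\Ult(M_U,Z)\) has the form \(k(j_U(f))(b)\). So \(k\circ j_U=j_W\) and \(\id_W=b\), where \(W\in\Un_\lambda\) is derived from \(k\circ j_U\) using \(b\).

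(2) By (1), the two systems have the same models. Suppose \(W\) and \(W'\) are above \(U\) and \(h:M_W\to M_{W'}\) is an internal ultrapower embedding. By Theorem~\ref{Goldberg}(1), \(h\circ k_{UW}=k_{UW'}\) if and only if \(h\circ j_W=j_{W'}\). So the systems have the same maps.

(3) The direct limit is set-like, and each of its ordinals lies below some \(\ell_\lambda(\alpha)\). If it is illfounded, let \(\alpha\) be least such that the ordinals of \(N_\lambda\) below \(\ell_\lambda(\alpha)\) are illfounded. Then for some \(D\in\Un_\lambda\) and \(\beta<j_D(\alpha)\), the ordinals below \(i_D(\beta)\) are illfounded. By (2), \(M_D\) computes the same direct limit. By elementarity, it satisfies that the ordinals below \(i_D(\beta)\) are wellfounded. This contradicts the absoluteness of wellfoundedness. The definability of \(i_U\) now follows from (2).

(4) An ordinal below \(\ell_\lambda(\theta)\) has the form \(i_D(\beta)\) with \(\beta<j_D(\theta)=\sup j_D[\theta]\).
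\end{proof}
\end{lma}

\section{Finitely coherent systems}
In this section, \(\theta\) is an uncountable regular cardinal.

\begin{defn}
Suppose \(\langle f_\beta:\beta<\eta\rangle\) is a sequence of functions \(f_\beta:\beta\to\omega\). A \emph{trivialization} of this sequence is a function \(g:\eta\to\omega\) such that for each \(\beta<\eta\), the integer-valued function \(g\res\beta-f_\beta\) is bounded.
\end{defn}

\begin{defn}\label{SystemDef}
A \emph{finitely coherent system on \(\theta\)} is a family \(f=\langle f^x_\beta:x,\beta<\theta\rangle\) of functions \(f_\beta^x:\beta\to\omega\) with the following properties:
\begin{enumerate}[(1)]
\item If \(\alpha<\beta\), then \(f^x_\beta\res\alpha=f^x_\alpha\) for all but finitely many \(x\).
\item If \(\alpha<\beta\), then \(f^x_\beta\res\alpha-f^x_\alpha\) is bounded for every \(x\).
\item For every \(x\), the sequence \(f^x=\langle f^x_\beta:\beta<\theta\rangle\) has no trivialization.
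\end{enumerate}
\end{defn}

The goal of this section is the following theorem.

\begin{thm}\label{System}
If \(\square(\theta)\) holds, there is a finitely coherent system on \(\theta\).
\end{thm}

The construction is a weighted version of Todor\v cevi\'c's number of steps function \(\rho_2\), and the verification of (2) and (3) adapts his analysis of that function \cite[Section 6.3]{Todorcevic}.

Recall that a \(\square(\theta)\)-sequence is a sequence \(\langle C_\beta:\beta<\theta\rangle\) such that \(C_\beta\) is club in \(\beta\) for limit \(\beta\), \(C_{\beta+1}=\{\beta\}\), and the following hold. First, \(C_\alpha=C_\beta\cap\alpha\) whenever \(\alpha<\beta\) is a limit point of \(C_\beta\). Second, there is no \emph{thread}, that is, no club \(C\subseteq\theta\) such that \(C\cap\alpha=C_\alpha\) for all limit points \(\alpha<\theta\) of \(C\).

Write \(\alpha\prec\beta\) if \(\alpha<\beta\) and \(\alpha\) is a limit point of \(C_\beta\). The limit points of a thread are linearly ordered by \(\prec\). Conversely, if an unbounded set \(E\) is linearly ordered by \(\prec\), then \(\bigcup_{\beta\in E}C_\beta\) is a thread. So the second condition says that every \(\prec\)-chain is bounded in \(\theta\).

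We begin with a standard adjustment of the sequence (compare \cite{Rinot}).

\begin{lma}\label{Colors}
If \(\square(\theta)\) holds, there are a \(\square(\theta)\)-sequence and pairwise disjoint stationary sets \(\langle S_x:x<\theta\rangle\) of limit ordinals such that whenever \(\alpha\prec\beta\), we have \(\alpha\in S_x\) if and only if \(\beta\in S_x\).
\begin{proof}
Fix a \(\square(\theta)\)-sequence. We claim that there is \(\epsilon<\theta\) such that for every \(\eta<\theta\), stationarily many limit ordinals \(\beta>\epsilon\) satisfy \(\min(C_\beta\setminus\epsilon)\geq\eta\). Otherwise, for each \(\epsilon\) choose \(\eta_\epsilon<\theta\) and a club \(D_\epsilon\) of limit ordinals above \(\epsilon\) such that \(\min(C_\beta\setminus\epsilon)<\eta_\epsilon\) for all \(\beta\in D_\epsilon\). Let \(E\) be the club of limit ordinals \(\beta\) such that \(\beta\in D_\epsilon\) and \(\eta_\epsilon<\beta\) for all \(\epsilon<\beta\). If \(\alpha<\beta\) belong to \(E\), then \(C_\beta\) meets \([\epsilon,\alpha)\) for every \(\epsilon<\alpha\), so \(\alpha\prec\beta\). Thus \(E\) is an unbounded \(\prec\)-chain, a contradiction.

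Fix \(\epsilon\) as in the claim, and replace \(C_\beta\) by \(C_\beta\setminus\epsilon\) for every limit \(\beta>\epsilon\). This preserves coherence and can only shrink \(\prec\), so we again have a \(\square(\theta)\)-sequence. By Fodor's lemma, there are unboundedly many \(\zeta<\theta\) for which \(\{\beta\text{ limit}:\min C_\beta=\zeta\}\) is stationary. Enumerate these stationary sets as \(\langle S_x:x<\theta\rangle\). They are as required because \(\alpha\prec\beta\) implies \(\min C_\alpha=\min C_\beta\).
\end{proof}
\end{lma}

Fix objects as in Lemma~\ref{Colors}. Let \(G\) be the abelian group of finitely supported functions from \(\theta\) to \(\mathbb Z\). For \(\beta<\theta\), let \(w(\beta)\in G\) have value \(1\) at \(x\) if \(\beta\in S_x\), and value \(0\) otherwise. For \(\xi\leq\beta<\theta\), define \(\rho(\xi,\beta)\in G\) by recursion on \(\beta\):
\[\rho(\xi,\xi)=0,\qquad \rho(\xi,\beta)=w(\beta)+\rho(\xi,\min(C_\beta\setminus\xi))\quad\text{if }\xi<\beta.\]
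For \(\xi<\beta\), let \(f^x_\beta(\xi)=\rho(\xi,\beta)(x)\). This is the number of steps in the walk from \(\beta\) down to \(\xi\) that start in \(S_x\).

\begin{lma}\label{Tail}
Suppose \(\alpha\leq\beta<\theta\) and \(\alpha\) is a limit ordinal. There is \(c\in G\), with no negative values, such that \(\rho(\xi,\beta)=c+\rho(\xi,\alpha)\) for all sufficiently large \(\xi<\alpha\). If \(\alpha<\beta\), \(\alpha\not\prec\beta\), and \(\beta\in S_x\), then \(c(x)\geq1\).
\begin{proof}
We argue by induction on \(\beta\). If \(\beta=\alpha\), take \(c=0\). If \(\alpha\prec\beta\), then \(w(\alpha)=w(\beta)\), and \(\min(C_\beta\setminus\xi)=\min(C_\alpha\setminus\xi)\) for all \(\xi<\alpha\). So again \(c=0\) works.

Otherwise \(C_\beta\cap\alpha\) is bounded in \(\alpha\). Let \(\gamma=\min(C_\beta\setminus\alpha)\), so that \(\alpha\leq\gamma<\beta\). For all sufficiently large \(\xi<\alpha\), we have \(\rho(\xi,\beta)=w(\beta)+\rho(\xi,\gamma)\). Take \(c=w(\beta)+c'\), where \(c'\) is given by the induction hypothesis for \(\gamma\).
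\end{proof}
\end{lma}

\begin{lma}\label{FiniteRange}
If \(\alpha\leq\beta,\gamma<\theta\), the set \(\{\rho(\xi,\beta)-\rho(\xi,\gamma):\xi<\alpha\}\) is finite.
\begin{proof}
We argue by induction on \(\alpha\). A successor step adds at most one element to the set. If \(\alpha\) is a limit, Lemma~\ref{Tail} gives \(\alpha'<\alpha\) such that the difference is constant on \([\alpha',\alpha)\), and the induction hypothesis applies to \(\alpha'\).
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{System}]
Elements of \(G\) have finite support, so Lemma~\ref{FiniteRange} yields clauses (1) and (2) of Definition~\ref{SystemDef}. For (3), suppose towards a contradiction that \(g\) trivializes \(f^x\). For each integer \(n\), let
\[T_n=\{\beta\in S_x:g(\xi)-f^x_\beta(\xi)\geq n\text{ for all sufficiently large }\xi<\beta\}.\]
Since each \(g\res\beta-f^x_\beta\) is bounded, \(\bigcup_nT_n=S_x\) and \(\bigcap_nT_n=\emptyset\). In particular, some \(T_n\) is stationary.

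We claim that if \(T_n\) is stationary, then \(S_x\setminus T_{n+1}\) is bounded in \(\theta\). By Fodor's lemma, there are a stationary \(T\subseteq T_n\) and an ordinal \(\xi_0\) such that \(g-f^x_\beta\geq n\) on \([\xi_0,\beta)\) for all \(\beta\in T\). Let \(B\) be the set of \(\alpha<\theta\) such that \(\alpha\prec\beta\) for every \(\beta\in T\) above \(\alpha\). Any two elements of \(B\) are limit points of a single \(C_\beta\). Hence \(B\) is a \(\prec\)-chain, and so it is bounded.

Suppose \(\alpha\in S_x\setminus B\) and \(\alpha>\xi_0\). Choose \(\beta\in T\) above \(\alpha\) with \(\alpha\not\prec\beta\). By Lemma~\ref{Tail}, for all sufficiently large \(\xi<\alpha\),
\[g(\xi)-f^x_\alpha(\xi)\geq g(\xi)-f^x_\beta(\xi)+1\geq n+1.\]
Thus \(\alpha\in T_{n+1}\), which proves the claim.

The sets \(T_n\) decrease as \(n\) increases, so by induction \(S_x\setminus T_n\) is bounded for every \(n\). Since \(\theta\) has uncountable cofinality, \(\bigcap_nT_n\neq\emptyset\). This is a contradiction.
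\end{proof}

\section{The range of an embedding}
Throughout this section, fix a finitely coherent system \(f\) on \(\theta\) and an elementary embedding \(\ell:V\to N\) into an inner model. We assume \(\ell\) is continuous at \(\theta\). Write
\[F=\ell(f)=\langle F^a_\gamma:a,\gamma<\ell(\theta)\rangle.\]

\begin{defn}
An \emph{internal factor} of \(\ell\) is a pair \((M,i)\) such that \(M\) is an inner model, \(i:M\to N\) is an elementary embedding definable over \(M\), and \(\ell=i\circ j\) for some elementary \(j:V\to M\).
\end{defn}

\begin{defn}
For \(a<\ell(\theta)\), let \(A_a=\bigcup_{\beta<\theta}F^a_{\ell(\beta)}\).
\end{defn}

The point of the next proposition is that the set \(A_a\) does not depend on the factor.

\begin{prp}\label{Detection}
Suppose \((M,i)\) is an internal factor of \(\ell\) and \(a<\ell(\theta)\).
\begin{enumerate}[(1)]
\item If \(a\notin\ran(i)\), then \(A_a\) is a trivialization of \(F^a\) and \(A_a\in M\).
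\item If \(a\in\ran(i)\), then \(M\) contains no trivialization of \(F^a\).
\end{enumerate}
\begin{proof}
Let \(\ell=i\circ j\), \(\bar\theta=j(\theta)\), and \(\bar f=j(f)\). In \(M\), \(\bar f\) is a finitely coherent system on \(\bar\theta\), and \(i(\bar f)=F\).

(1) Fix \(\alpha<\beta<\bar\theta\). The set \(d=\{x<\bar\theta:\bar f^x_\beta\res\alpha\neq\bar f^x_\alpha\}\) is finite, so \(i(d)=i[d]\) and therefore \(a\notin i(d)\). By elementarity, \(F^a_{i(\beta)}\res i(\alpha)=F^a_{i(\alpha)}\). It follows that
\[A=\bigcup_{\beta<\bar\theta}F^a_{i(\beta)}\]
is a function. It belongs to \(M\) because \(F\) and \(i\res\bar\theta\) do. Since \(\ell[\theta]\) is contained in \(i[\bar\theta]\) and is cofinal in \(\ell(\theta)\), the domain of \(A\) is \(\ell(\theta)\) and \(A=A_a\).

Given \(\gamma<\ell(\theta)\), choose \(\beta<\theta\) with \(\gamma<\ell(\beta)\). Then \(A_a\res\gamma=F^a_{\ell(\beta)}\res\gamma\), and this differs boundedly from \(F^a_\gamma\) by Definition~\ref{SystemDef}(2) applied in \(N\).

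(2) Let \(a=i(x)\), and suppose \(g\in M\) trivializes \(F^a\). Then \(\bar g=g\circ(i\res\bar\theta)\) belongs to \(M\). For \(\xi<\beta<\bar\theta\), the natural number \(\bar f^x_\beta(\xi)\) is fixed by \(i\), so
\[\bar g(\xi)-\bar f^x_\beta(\xi)=g(i(\xi))-F^a_{i(\beta)}(i(\xi)).\]
For fixed \(\beta\), the right side is bounded. Hence \(\bar g\) trivializes \(\bar f^x\), contrary to Definition~\ref{SystemDef}(3) in \(M\).
\end{proof}
\end{prp}

\begin{cor}\label{Ranges}
Suppose \(\langle(M_s,i_s):s\in I\rangle\) is a nonempty family of internal factors of \(\ell\). Let
\[P=\bigcap_{s\in I}M_s,\qquad R=\ell(\theta)\cap\bigcup_{s\in I}\ran(i_s).\]
If \(P\) satisfies either Power Set or \(\Sigma_1\)-Separation, then \(R\in P\).
\begin{proof}
By Proposition~\ref{Detection}, for every \(a<\ell(\theta)\),
\[a\notin R\iff\text{some }g\in P\text{ is a trivialization of }F^a.\]
The statement that \(g\) trivializes \(F^a\) is \(\Delta_0\) in \(g\), \(a\), and parameters from \(N\), and \(N\subseteq P\). So if \(P\) satisfies \(\Sigma_1\)-Separation, then \(\ell(\theta)\setminus R\in P\), and hence \(R\in P\).

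If \(P\) satisfies Power Set, then \(Y=\Pow(\ell(\theta)\times\omega)\cap P\) belongs to every \(M_s\). Each \(M_s\) can then define \(R\) as the set of \(a<\ell(\theta)\) such that no element of \(Y\) trivializes \(F^a\).
\end{proof}
\end{cor}

\section{The intersection of two ultrapowers}
We can now state the main theorem. It is a theorem of ZFC. Under UA, the assumption that \(U\) and \(W\) have an upper bound is automatic.

\begin{thm}\label{Main}
Suppose \(U,W\in\Un_\lambda\) have an upper bound in the Rudin-Frol\'ik order. Assume \(\square(\theta)\) holds for some regular \(\theta>\lambda\). Then the following are equivalent:
\begin{enumerate}[(1)]
\item \(U\RF W\) or \(W\RF U\).
\item \(M_W\subseteq M_U\) or \(M_U\subseteq M_W\).
\item \(M_U\cap M_W\) satisfies \textnormal{ZFC}.
\item \(M_U\cap M_W\) satisfies Power Set.
\item \(M_U\cap M_W\) satisfies \(\Sigma_1\)-Separation.
\end{enumerate}
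\end{thm}

For the proof, we need to know that any set in \(M_U\) covering \(j_U[\theta]\) contains a point from which \(\id_U\) can be recovered.

\begin{lma}\label{Cover}
Suppose \(U\in\Un_\lambda\), \(\theta>\lambda\) is a cardinal, and \(S\in M_U\) satisfies \(j_U[\theta]\subseteq S\subseteq j_U(\theta)\). Then there are \(B\in U\) and an injection \(\pi:B\to\theta\) such that \(j_U(\pi)(\id_U)\in S\).
\begin{proof}
Write \(S=j_U(h)(\id_U)\) with \(h:\lambda\to\Pow(\theta)\), and let \(B=\{x<\lambda:|h(x)|\geq\lambda\}\). The union of the sets \(h(x)\) for \(x\notin B\) has size at most \(\lambda\), so it omits some \(\xi<\theta\). Since \(j_U(\xi)\in S\), the set \(\{x:\xi\in h(x)\}\) belongs to \(U\). This set is contained in \(B\), so \(B\in U\). By recursion on \(x\in B\), choose \(\pi(x)\in h(x)\setminus\pi[B\cap x]\).
\end{proof}
\end{lma}

We carry out the main step for an arbitrary family, since we will use it again.

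\begin{prp}\label{Directed}
Suppose \(\theta>\lambda\) is regular, \(\square(\theta)\) holds, and \(\ell:V\to N\) is continuous at \(\theta\). Suppose \(\F\subseteq\Un_\lambda\) is nonempty and, for each \(U\in\F\), \(i_U:M_U\to N\) is an elementary embedding definable over \(M_U\) with \(i_U\circ j_U=\ell\). If \(\bigcap_{U\in\F}M_U\) satisfies Power Set or \(\Sigma_1\)-Separation, then \(\F\) is directed by \(\RF\).
\begin{proof}
By Theorem~\ref{System} and Corollary~\ref{Ranges}, the set \(R=\ell(\theta)\cap\bigcup_{D\in\F}\ran(i_D)\) belongs to \(M_U\) for all \(U\in\F\).

Fix \(U,W\in\F\). Let \(s_U=i_U(\id_U)\) and \(s_W=i_W(\id_W)\). Both ordinals are below \(\ell(\lambda)\). The set
\[S=\{\zeta<j_U(\theta):\Gamma(i_U(\zeta),s_W)\in R\}\]
belongs to \(M_U\). If \(\xi<\theta\), then \(i_U(j_U(\xi))=\ell(\xi)\) and \(s_W\) both lie in \(\ran(i_W)\), so \(j_U(\xi)\in S\). By Lemma~\ref{Cover}, there is an injection \(\pi\), defined on a set in \(U\), such that \(j_U(\pi)(\id_U)\in S\). In other words,
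\[\Gamma(\ell(\pi)(s_U),s_W)\in R.\]
By \eqref{Pairing}, there is \(D\in\F\) such that both \(\ell(\pi)(s_U)\) and \(s_W\) lie in \(\ran(i_D)\). The function \(\ell(\pi)\) is injective and lies in \(\ran(i_D)\), so \(s_U\in\ran(i_D)\) as well. By Lemma~\ref{Factor}, \(U\RF D\) and \(W\RF D\).
\end{proof}
\end{prp}

\begin{proof}[Proof of Theorem~\ref{Main}]
It is clear that (1) implies (2), that (2) implies (3), and that (3) implies (4) and (5). Assume (4) or (5). By Corollary~\ref{SmallBound}, \(U\) and \(W\) have an upper bound \(D\in\Un_\lambda\). Apply Proposition~\ref{Directed} with \(\F=\{U,W\}\), \(\ell=j_D\), \(i_U=k_{UD}\), and \(i_W=k_{WD}\). We conclude that \(\{U,W\}\) is directed, which is (1).
\end{proof}

\begin{cor}[UA]\label{NotPushout}
Assume \(\square(\theta)\) holds for arbitrarily large regular \(\theta\). Then the pushout of two ultrapowers is equal to their intersection if and only if one of them contains the other.\qed
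\end{cor}

The known short extender models satisfy UA \cite{UA}. They also satisfy \(\square_\mu\), and hence \(\square(\mu^+)\), whenever \(\mu\) is not subcompact \cite{SZ}. So Corollary~\ref{NotPushout} applies in all of them. It has nontrivial instances as soon as there are two measurable cardinals, by the following corollary, which does not use UA.

\begin{cor}\label{Normal}
Suppose \(U\) and \(W\) are normal ultrafilters on measurable cardinals \(\kappa\leq\lambda\), and either \(\kappa<\lambda\) or \(U\) precedes \(W\) in the Mitchell order. If \(\square(\theta)\) holds for some regular \(\theta>\lambda\), then \(M_U\cap M_W\) satisfies neither Power Set nor \(\Sigma_1\)-Separation.
\begin{proof}
In either case, \(U\in M_W\) and \(M_W\) is closed under \(\kappa\)-sequences. So \(j_U\res M_W\) is an internal ultrapower embedding of \(M_W\). Its target is \(\Ult(M_U,j_U(W))\), and \(j_U\circ j_W=j^{M_U}_{j_U(W)}\circ j_U\). Hence \(U\) and \(W\) have an upper bound. Distinct normal ultrafilters are incomparable in the Rudin-Keisler order, and therefore in the Rudin-Frol\'ik order. Now apply Theorem~\ref{Main}.
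\end{proof}
\end{cor}

\subsection{Extenders}
Given squares at arbitrarily large cardinals, the main theorem extends to embeddings that are not ultrapower embeddings. The continuity hypothesis below holds at all sufficiently large regular cardinals whenever \(\ell\) is given by an extender.

\begin{thm}\label{Extenders}
Suppose \((M_0,i_0)\) and \((M_1,i_1)\) are internal factors of \(\ell:V\to N\). Assume there are arbitrarily large regular \(\theta\) such that \(\square(\theta)\) holds and \(\ell\) is continuous at \(\theta\). If \(M_0\cap M_1\) satisfies Power Set or \(\Sigma_1\)-Separation, then \(M_0\subseteq M_1\) or \(M_1\subseteq M_0\).
\begin{proof}
Suppose not. Since both models satisfy ZFC, there are sets of ordinals \(B_0\in M_0\setminus M_1\) and \(B_1\in M_1\setminus M_0\). Choose \(\theta\) as in the hypothesis with \(B_0,B_1\subseteq\theta\). For \(n<2\), let \(R_n=\ell(\theta)\cap\ran(i_n)\). By Theorem~\ref{System} and Corollary~\ref{Ranges}, \(R=R_0\cup R_1\) belongs to \(M_0\cap M_1\).

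If \(R_1\subseteq R_0\), then \(R_0=R\in M_1\). Otherwise fix \(b\in R_1\setminus R_0\). By \eqref{Pairing}, \(R_1=\{a<\ell(\theta):\Gamma(a,b)\in R\}\), so \(R_1\in M_0\). In either case, \(R_n\in M_{1-n}\) for some \(n<2\).

The increasing enumeration of \(R_n\) extends \(i_n\res\theta\), and \(i_n(B_n)\in N\subseteq M_{1-n}\). Therefore \(B_n=\{\xi<\theta:i_n(\xi)\in i_n(B_n)\}\) belongs to \(M_{1-n}\), a contradiction.
\end{proof}
\end{thm}

\section{Arbitrary intersections}
In this section we assume UA. We fix an infinite cardinal \(\lambda\) and assume that \(\square(\theta)\) holds for some regular \(\theta>\lambda\). For nonempty \(\F\subseteq\Un_\lambda\), let
\[P_\F=\bigcap_{U\in\F}M_U.\]
We call \(\F\) \emph{directed} if it is directed by \(\RF\). By Theorem~\ref{Goldberg}(3), this means that the models \(M_U\), for \(U\in\F\), are downward directed under inclusion.

Our first theorem says that a single set witnesses every failure of inclusion in a given ultrapower.

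\begin{thm}[UA]\label{Prime}
For each nonprincipal \(W\in\Un_\lambda\), there is a set \(A\) such that for all \(U\in\Un_\lambda\),
\[A\in M_U\iff M_U\not\subseteq M_W.\]
Consequently, for any \(W\in\Un_\lambda\) and nonempty \(\F\subseteq\Un_\lambda\), \(P_\F\subseteq M_W\) if and only if \(M_U\subseteq M_W\) for some \(U\in\F\).
\end{thm}

To state the second, we need to describe the family \(\F\) as it appears from one of its members.

\begin{defn}
For \(U\in\F\), let \(\F/U\) be the set of \(Z\in j_U(\Un_\lambda)\) such that \(M_D\subseteq\Ult(M_U,Z)\) for some \(D\in\F\).
\end{defn}

\begin{thm}[UA]\label{Criterion}
For nonempty \(\F\subseteq\Un_\lambda\), the following are equivalent:
\begin{enumerate}[(1)]
\item \(P_\F\) satisfies \textnormal{ZF}.
\item \(P_\F\) satisfies Power Set or \(\Sigma_1\)-Separation.
\item \(\F\) is directed, and \(\F/U\in M_U\) for all \(U\in\F\).
\end{enumerate}
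\end{thm}

Both proofs take place in the direct limit. Let \(\ell=\ell_\lambda\), and let \(i_U:M_U\to N_\lambda\) be the limit maps. By Lemma~\ref{Limit}, \(\ell\) is continuous at \(\theta\) and each \((M_U,i_U)\) is an internal factor of \(\ell\). Fix a finitely coherent system on \(\theta\), and let \(F\) and \(A_a\) be as in Section 5. For \(W\in\Un_\lambda\), let \(s(W)=i_W(\id_W)\).

\begin{lma}[UA]\label{Seeds}
For \(U,W\in\Un_\lambda\), \(M_U\subseteq M_W\) if and only if \(s(W)\in\ran(i_U)\).
\begin{proof}
If \(M_U\subseteq M_W\), then \(W\RF U\) by Theorem~\ref{Goldberg}(3), so \(s(W)=i_U(k_{WU}(\id_W))\). Conversely, if \(s(W)\in\ran(i_U)\), then \(W\RF U\) by Lemma~\ref{Factor}.
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{Prime}]
Let \(a=s(W)\) and \(A=A_a\). Since \(W\) is nonprincipal, \(a\notin\ran(\ell)\). So \(A\) trivializes \(F^a\), by Proposition~\ref{Detection}(1) applied to the factor \((V,\ell)\). By both parts of that proposition, \(A\in M_U\) if and only if \(a\notin\ran(i_U)\). By Lemma~\ref{Seeds}, this holds if and only if \(M_U\not\subseteq M_W\).

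If no \(U\in\F\) satisfies \(M_U\subseteq M_W\), then \(W\) is nonprincipal and \(A\in P_\F\setminus M_W\). This proves the last assertion.
\end{proof}

For the positive direction of Theorem~\ref{Criterion}, we use a familiar fact.

\begin{lma}\label{ZF}
If \(P_\F\) is definable over \(M_U\) for every \(U\in\F\), then \(P_\F\) satisfies \textnormal{ZF}.
\begin{proof}
The class \(P_\F\) is transitive, contains the ordinals, and is closed under the G\"odel operations. For each \(\alpha\), the set \(P_\F\cap V_\alpha\) belongs to every \(M_U\), and hence to \(P_\F\). So \(P_\F\) is almost universal, and \cite[Theorem 13.9]{Jech} applies.
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{Criterion}]
Clearly (1) implies (2).

Assume (2). By Proposition~\ref{Directed}, \(\F\) is directed. By Corollary~\ref{Ranges}, the set \(R=\ell(\theta)\cap\bigcup_{D\in\F}\ran(i_D)\) belongs to \(P_\F\). Fix \(U\in\F\). Given \(Z\in j_U(\Un_\lambda)\), choose \(W\) as in Lemma~\ref{Limit}(1), so that \(M_W=\Ult(M_U,Z)\) and \(\id_W=\Gamma(k_{UW}(\id_U),\id_Z)\). By Lemma~\ref{Limit}(2), \(i_W(\id_Z)=j_U(s)(Z)\). Therefore \(s(W)=\Gamma(s(U),j_U(s)(Z))\). By Lemma~\ref{Seeds},
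\[Z\in\F/U\iff s(W)\in R\iff\Gamma(s(U),j_U(s)(Z))\in R.\]
Since \(R\) and \(j_U(s)\) belong to \(M_U\), so does \(\F/U\). Thus (3) holds.

Assume (3), and fix \(U\in\F\). We claim that
\[P_\F=\bigcap_{Z\in\F/U}\Ult(M_U,Z).\]
Each model on the right contains \(P_\F\), by the definition of \(\F/U\). Conversely, given \(D\in\F\), choose \(D'\in\F\) above both \(U\) and \(D\). Then \(M_{D'}\subseteq M_D\), and by Lemma~\ref{Limit}(1), \(M_{D'}=\Ult(M_U,Z)\) for some \(Z\in\F/U\). This proves the claim. So \(P_\F\) is definable over \(M_U\), and (1) follows from Lemma~\ref{ZF}.
\end{proof}

\subsection{Countable intersections}
For countable families, directedness is enough, and it yields the Axiom of Choice as well. That direction is a version of the Bukovsk\'y--Dehornoy theorem, and its proof uses their idea of following a set along the tail of the iteration.

\begin{thm}[UA]\label{Countable}
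Suppose \(\F\subseteq\Un_\lambda\) is nonempty and countable. If \(\F\) is directed, then \(P_\F\) satisfies \textnormal{ZFC}. Otherwise \(P_\F\) satisfies neither Power Set nor \(\Sigma_1\)-Separation.
\begin{proof}
The second assertion follows from Theorem~\ref{Criterion}. For the first, choose a cofinal chain \(U_0\RF U_1\RF\cdots\) in \(\F\). Let \(M_n=M_{U_n}\), so that \(P=P_\F\) is \(\bigcap_nM_n\). The direct limit \(M_\omega\) of this chain embeds into \(N_\lambda\), so we may take it to be transitive. Let \(e_n:M_n\to M_\omega\) be the limit maps, and let \(e=e_n\circ j_{U_n}\).

Since \(M_n\) is closed under \(\omega\)-sequences, it contains the sequence of ultrafilters used in the iteration from stage \(n\) on. Hence \(P\), \(M_\omega\), and \(e_n\) are definable over \(M_n\). In particular, \(M_\omega\subseteq P\), and \(P\) satisfies ZF by Lemma~\ref{ZF}. Also \(P\) is closed under \(\omega\)-sequences, so it contains \(t=\langle e_n(\id_{U_n}):n<\omega\rangle\).

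We first show that if \(Y\in M_\omega\), then \(Y^\omega\) can be wellordered in \(P\). Every element of \(Y^\omega\) has the form \(\langle e(g_n)(t_{m_n}):n<\omega\rangle\). So it is computed from \(t\) and the sequence
\[\langle(e(g_n),m_n):n<\omega\rangle=e(\langle(g_n,m_n):n<\omega\rangle),\]
which belongs to \(M_\omega\). Thus for sufficiently large \(\eta\), \(P\) contains a partial surjection from \(M_\omega\cap V_\eta\) onto \(Y^\omega\). The set \(M_\omega\cap V_\eta\) can be wellordered in \(M_\omega\), so \(Y^\omega\) can be wellordered in \(P\). The same is then true of its quotient \(Y^\omega/\mathrm{fin}\) by eventual equality.

Now fix \(X\in P\), and choose \(Y\in M_\omega\) with \(e_n[X]\subseteq Y\) for all \(n\). Define \(h:X\to Y^\omega/\mathrm{fin}\) by sending \(x\) to the class of \(\langle e_n(x):n<\omega\rangle\). The function \(h\) is injective because each \(e_n\) is. For every \(m\), it can be computed from \(\langle e_n\res X:n\geq m\rangle\), which belongs to \(M_m\). Hence \(h\in P\), and \(X\) can be wellordered in \(P\).
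\end{proof}
\end{thm}

For uncountable families, the second clause of Theorem~\ref{Criterion}(3) is not redundant.

\begin{exm}
Suppose \(\vec\kappa=\langle\kappa_\alpha:\alpha<\kappa_0^+\rangle\) is a strictly increasing sequence of measurable cardinals below \(\lambda\). Choose a normal ultrafilter on each of them, and let \(U\) be the one on \(\kappa_0\). For finite \(\sigma\subseteq\kappa_0^+\) with \(0\in\sigma\), let \(U_\sigma\) be the product of the ultrafilters indexed by \(\sigma\). Let \(\F\) consist of copies of these products on \(\lambda\). Normal ultrafilters on distinct cardinals commute, so \(\F\) is directed.

Let \(C\) be the set of critical points of the embeddings \(j_Z^{M_U}\), for nonprincipal \(Z\in\F/U\). For each such \(Z\), some \(k_{UU_\sigma}\) has the form \(h\circ j_Z^{M_U}\), and is therefore discontinuous at the critical point of \(j_Z^{M_U}\). The only measurable cardinals of \(M_U\) at which \(k_{UU_\sigma}\) is discontinuous are the cardinals \(j_U(\kappa_\alpha)=\kappa_\alpha\) for \(\alpha\in\sigma\setminus\{0\}\). Each of these does occur as a critical point, so \(C=\{\kappa_\alpha:0<\alpha<\kappa_0^+\}\).

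If \(\F/U\) belonged to \(M_U\), then so would
\[\{0\}\cup\{\zeta<j_U(\kappa_0^+):j_U(\vec\kappa)(\zeta)\in C\}=j_U[\kappa_0^+].\]
This contradicts Lemma~\ref{Cover}, since \(j_U(\pi)(\id_U)\notin\ran(j_U)\) when \(\pi\) is injective. So \(P_\F\) does not satisfy ZF.
\end{exm}

\section{Strongly compact cardinals}
We close by discussing the square hypothesis. Its failure has considerable strength: Steel \cite{Steel} proved that if \(\square_\mu\) fails at a singular strong limit cardinal \(\mu\), then AD holds in \(L(\mathbb R)\). Combining this with Theorem~\ref{Main} gives the following.

\begin{cor}
Suppose \(U\) and \(W\) are incomparable in the Rudin-Frol\'ik order and have an upper bound. If \(M_U\cap M_W\) satisfies \textnormal{ZF}, then \(\square(\theta)\) fails for all sufficiently large regular \(\theta\), and \textnormal{AD} holds in \(L(\mathbb R)\).\qed
\end{cor}

With large enough cardinals, such pairs do exist. The proof uses the averaging argument by which a strongly compact cardinal yields the approximation property for smaller ultrapowers (see \cite{Sakai}).

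\begin{thm}\label{Compact}
Suppose \(\delta\) is strongly compact, \(U\) is an ultrafilter on \(\kappa<\delta\), and \(W\) is a \(\delta^+\)-complete ultrafilter. Then \(M_U\cap M_W=\Ult(M_U,j_U(W))\).
\begin{proof}
Let \(M=M_W\) and \(N=j_U(M)=\Ult(M_U,j_U(W))\). The model \(M\) is closed under \(\delta\)-sequences and contains \(U\). So \(N\) is also \(\Ult(M,U)\), with embedding \(j_U\res M\), and \(N\subseteq M_U\cap M\). Since \(j_W(\delta)=\delta\), the cardinal \(\delta\) is strongly compact in \(M\).

By \(\in\)-induction, it suffices to show that every \(A\in M_U\cap M\) with \(A\subseteq N\) belongs to \(N\). Applying a bijection from \(N\), we may assume \(A\subseteq j_U(\eta)\) for some ordinal \(\eta\geq\delta\). Write \(A=[g]_U\) with \(g:\kappa\to\Pow(\eta)\). For \(\sigma\in\Pow_\delta(\eta)\), the function \(x\mapsto g(x)\cap\sigma\) belongs to \(M\) and represents \(A\cap j_U(\sigma)\). Since \(A\in M\), we can therefore choose in \(M\) a family of functions \(g_\sigma:\kappa\to\Pow(\sigma)\) with \([g_\sigma]_U=A\cap j_U(\sigma)\).

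In \(M\), let \(\mathcal V\) be a fine \(\delta\)-complete ultrafilter on \(\Pow_\delta(\eta)\), and define
\[h(x)=\{\xi<\eta:\{\sigma:\xi\in g_\sigma(x)\}\in\mathcal V\}.\]
Fix \(u:\kappa\to\eta\), and note that \(u\in M\). Since \(\mathcal V\) is fine and \(\delta\)-complete, there is \(\sigma\supseteq\ran(u)\) such that for all \(x<\kappa\), \(u(x)\in g_\sigma(x)\) if and only if \(u(x)\in h(x)\). Thus
\[[u]_U\in[h]_U\iff[u]_U\in[g_\sigma]_U\iff[u]_U\in A.\]
Hence \(A=[h]_U\), which belongs to \(N\) because \(h\in M\).
\end{proof}
\end{thm}

If \(U\) and \(W\) are nonprincipal in Theorem~\ref{Compact}, neither ultrapower contains the other. Indeed \(U\in M_W\setminus M_U\), and \(M_U\subseteq M_W\) would give \(j_U(V)=j_U(M_W)\), so that \(V=M_W\). Thus, granted the consistency of a strongly compact cardinal with a measurable cardinal above it, the square hypothesis cannot be removed from Theorem~\ref{Main} or Corollary~\ref{Normal}. If these large cardinals are consistent with UA, it cannot be removed from Corollary~\ref{NotPushout} either.

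Our results do not decide what happens when square fails at every regular cardinal above the two ultrafilters and no strongly compact cardinal separates them. The simplest such case is the following.

\begin{qst}
Is it consistent with \textnormal{UA} that there are distinct normal ultrafilters \(U\) and \(W\) on the same cardinal such that \(M_U\cap M_W\) is a model of \textnormal{ZF}?
\end{qst}

\end{document}
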